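# A Spitzer formula for linear splines with free knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least number of knots of a continuous piecewise linear function that stays within distance $\varepsilon$ of a random walk. We show that this number is the sum of two renewal counts, one for convex and one for concave approximation. This yields an exact formula of Spitzer type, valid for every step distribution, sample size and tolerance. As a consequence, the best uniform approximation of Brownian motion on $[0,1]$ by continuous linear splines with $k$ free knots has error asymptotic to $\pi e^{-1-\gamma}k^{-1/2}$, where $\gamma$ is Euler's constant. For splines that may jump, we find the law of the length of an optimal segment for an arbitrary walk. Two sharp distribution-free inequalities follow: choosing each slope in hindsight gains at most a factor $2$, and imposing continuity costs at least a factor $4/e$.

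*Keywords:* free-knot spline, minimum-link path, convex minorant, Spitzer identity, adjusted range, Brownian motion, learned index.

*AMS Subject Classification:* Primary 60G50, 41A15; Secondary 60J65, 68P05.

## 1. Introduction.

Since the work of Kon and Plaskota [16], several authors have studied the approximation of a random path by splines whose knots may depend on the path. For Brownian motion and the uniform norm, the optimal error with $k$ pieces is of order $k^{-1/2}$. If the spline may jump at its knots, the longest admissible pieces form a renewal process. Creutzig, Müller-Gronbach and Ritter [7] used this to express the asymptotic constant through the mean length of one piece; see Slassi [19] for equations with additive noise. Moment constants for the underlying problem, the best affine fit to a Brownian path on one interval, are the subject of recent work by Chen [5].

The discrete version of the problem arises in data compression and in learned indexes, which approximate the rank of a key by a piecewise linear function of the key. Ferragina, Lillo and Vinciguerra [10] treat keys with independent gaps. They analyze a fixed-slope rule for large tolerances, and leave open the distribution of the segment lengths under the optimal algorithm of O'Rourke [18]. See Qin et al. [14] and Chen and Zhang [6] for later work.

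Less is known when the spline must be *continuous*. Optimal continuous splines, or minimum-link paths, can be computed by the algorithms of Imai and Iri [12] and Hakimi and Schmeichel [11]. However, each link constrains the next one, and the renewal argument breaks down. Replacing every jump by a steep ramp determines the Brownian error only up to a factor $\sqrt2$. Interpolation at free knots [17, 20] also gives upper bounds. To our knowledge, the exact constant has not been found.

We solve this problem for an arbitrary random walk. Let $K_n$ be the least number of knots needed to follow $n$ steps within distance $\varepsilon$. Let $R_n$ be the range of these $n$ steps after their chord has been subtracted. We prove that
$$
\sum_{n\ge0}z^n\,\mathbb EK_n=\frac2{1-z}\left[\exp\left(\sum_{n\ge1}\frac{z^n}{n}\,\mathbb P(R_n>2\varepsilon)\right)-1\right].
$$
No moment or continuity assumption is needed. The Brownian constant is then
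$$
c:=\pi e^{-1-\gamma}=0.6488\ldots,
$$
and the same constant governs walks with finite variance and Itô processes.

We also answer the question of [10], for every gap distribution and every tolerance. The law of an optimal segment with free endpoints is expressed through first-passage times of one-sided reflected walks. This gives sharp comparisons between fixed slopes, free slopes and continuous splines.

The main new step is deterministic: one spline minimizes simultaneously the number of knots where the slope decreases and the number where it increases. The spline is built by the greedy method of [11, 12]; what we add is the count. For exact interpolation, the least number of knots was already known in terms of the signs of second differences [2, 8].

The probabilistic steps split the path at the extrema of a family of walks ordered by their drift. The factorization over the faces of the convex minorant goes back to Spitzer [21]; see Abramson and Pitman [1]. Balabdaoui and Pitman [3] used this structure to study the largest gap between a Brownian bridge and its concave majorant. Passing from one member of an ordered family to the next, so as to obtain a product of ratios, is a technique of Dębicki, Dieker and Rolski [9]. We combine it with a classical identity for two-sided CUSUM schemes [15, 22].

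The paper has two parts. Sections 2–4 deal with continuous splines: Section 2 contains the deterministic result, Section 3 the formula for random walks, and Section 4 the Brownian constant. In the second part, Section 5 treats splines with jumps and compares the two classes, and Section 6 works out special cases. A calculation for the Brownian bridge is given in Appendix A.

## 2. Separating the knots.

In this section, we reduce approximation by continuous splines to two problems that have no continuity constraint. Unless stated otherwise, a *spline* is a continuous piecewise linear function on $\mathbb R$ with finitely many knots. The knots may lie anywhere.

### 2.1. Finite data.

Fix points $(t_i,y_i)$, $0\le i\le n$, with $t_0<\dots<t_n$, and a tolerance $\varepsilon\ge0$. A function $g$ *fits* a set of indices if $|g(t_i)-y_i|\le\varepsilon$ for each of them. Let $K$ be the least number of knots of a spline that fits all indices.

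A block $[i,j]$ of consecutive indices is called *convex* if some convex function fits it. Let $K^\cup$ be the least number of cuts that partition $\{0,\dots,n\}$ into convex blocks. Define $K^\cap$ in the same way with concave functions.

**Theorem 2.1.** *We have $K=K^\cup+K^\cap$.*

**Proof.** Suppose a spline fits the data and its slope decreases at $k$ knots. It is convex on each of the $k+1$ intervals that these knots determine, so $k\ge K^\cup$. Likewise, its slope increases at no fewer than $K^\cap$ knots. Hence $K\ge K^\cup+K^\cap$.

For the converse, put $l_i=y_i-\varepsilon$ and $u_i=y_i+\varepsilon$. For $p,q\le m$, let $\mathcal L(p,q,m)$ be the set of affine functions $\ell$ with
$$
\ell(t_i)\le u_i\quad(p\le i\le m),\qquad \ell(t_i)\ge l_i\quad(q\le i\le m).
$$
This polyhedron is nonempty when $m=\max(p,q)$, because it then contains a sufficiently steep line through $(t_m,y_m)$.

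We choose lines in stages, starting from $(p,q)=(0,0)$. If $\mathcal L(p,q,n)$ is nonempty, we choose any line in it and stop. Otherwise, let $m>\max(p,q)$ be the least index for which $\mathcal L(p,q,m)$ is empty. The values $\ell(t_m)$, $\ell\in\mathcal L(p,q,m-1)$, form an interval that misses $[l_m,u_m]$. We call the stage a *descent* if this interval lies above $u_m$, and an *ascent* if it lies below $l_m$.

In a descent, choose $\ell\in\mathcal L(p,q,m-1)$ that minimizes $\ell(t_m)$. We claim that there are indices $i,j$ with
$$
p\le i<j<m,\qquad j\ge q,\qquad \ell(t_i)=u_i,\qquad \ell(t_j)=l_j. \tag{1}
$$
If not, there is an $x_0<t_m$ such that all active lower constraints lie at or to the left of $x_0$, and all active upper constraints lie at or to the right of it. For small $\delta>0$, the line $\ell(t)-\delta(t-x_0)$ is then feasible and has a smaller value at $t_m$. This proves (1).

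If $f$ fits $[p,m]$, then $f-\ell$ is nonpositive at $t_i$, nonnegative at $t_j$, and negative at $t_m$. So $f$ is not convex, and $[p,m]$ is not a convex block. The next stage starts from the pair $(m,q)$.

Ascents are treated symmetrically. The block $[q,m]$ is then not concave, and the next pair is $(p,m)$. In both cases, the second contact index satisfies $j\ge\max(p,q)$.

The blocks $[p,m]$ of different descents share at most an endpoint, and a partition into convex blocks must cut each of them. Thus there are at most $K^\cup$ descents. Similarly, there are at most $K^\cap$ ascents.

It remains to join the chosen lines. Let $\ell,\ell'$ belong to consecutive stages. By symmetry, suppose that the first is a descent, with $j,m$ as in (1). Then
$$
\ell'(t_j)\ge l_j=\ell(t_j),\qquad \ell'(t_m)\le u_m<\ell(t_m).
$$
So the lines cross at some $x\in[t_j,t_m)$, and $\ell'\le\ell$ to the right of $x$. If there is a next crossing $x'$, it satisfies $x'\ge t_{j'}\ge t_m>x$, where primes refer to the next stage. If there is none, put $x'=\infty$. The crossings therefore increase, and following each line from one crossing to the next defines a spline.

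The first line fits all indices up to its crossing. Now let $t_k\in[x,x']$. If $k\ge m$, both constraints at $k$ were imposed on $\ell'$. If $k<m$, then $k\ge j\ge\max(p,q)$, so
$$
l_k\le\ell'(t_k)\le\ell(t_k)\le u_k .
$$
Hence the spline fits the data, and it has at most $K^\cup+K^\cap$ knots. $\square$

Convex blocks have a well-known description. For a block, let $\Delta$ be the largest vertical distance between its data points and their greatest convex minorant. Equivalently, $\Delta$ is the largest height of a data point above a chord that spans it.

**Lemma 2.1.** *A block is convex if and only if $\Delta\le2\varepsilon$.*

**Proof.** If a convex $f$ fits the block, then $f-\varepsilon$ is a convex minorant within $2\varepsilon$ of the data. Conversely, if $\Delta\le2\varepsilon$, the greatest convex minorant plus $\varepsilon$ fits the block. $\square$

### 2.2. Continuous functions.

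For $f\in C[0,1]$, let $K(f,\varepsilon)$ be the least number of knots of a spline $g$ with $\|f-g\|_\infty\le\varepsilon$. Let $K^\cup(f,\varepsilon)$ be the least number of points that cut $[0,1]$ into closed intervals on each of which $f$ is within $\varepsilon$ of a convex function. Define $K^\cap(f,\varepsilon)$ similarly. Lemma 2.1 holds for such intervals, with the same proof.

A jump of a piecewise linear approximant can be replaced by a chord over a short interval. We call this a *ramp*. It uses two knots and, since $f$ is continuous, increases the error by an arbitrarily small amount.

**Corollary 2.1.** *For $0<\varepsilon<\varepsilon'$,*
$$
K(f,\varepsilon')\le K^\cup(f,\varepsilon)+K^\cap(f,\varepsilon)\le K(f,\varepsilon).
$$

**Proof.** The second inequality follows as in Theorem 2.1. Let $k$ be the middle term. By Theorem 2.1, there is a spline $g_N$ with at most $k$ knots, all in $[0,1]$, that is within $\varepsilon$ of $f$ at the points $i/N$.

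Along a subsequence, the number of knots is constant and the knots converge. Their limits cut $(0,1)$ into intervals. Along a further subsequence, $g_N$ converges on each interval to an affine function within $\varepsilon$ of $f$.

If a point of $(0,1)$ is the limit of only one knot, the two adjacent affine functions agree there. At each point that is the limit of two or more knots, we insert a ramp. The result is a spline with at most $k$ knots and error at most $\varepsilon'$. $\square$

## 3. The number of knots for a random walk.

We now apply Theorem 2.1 to random data. The following assumption is in force in the rest of the paper.

**W** The sequence $(T_n,S_n)$, $n\ge0$, starts at the origin and has independent, identically distributed increments, with $T_1>0$ almost surely.

The two coordinates may be dependent. A time series corresponds to $T_n=n$, and a learned index to $S_n=n$.

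We write $w=2\varepsilon$. The quantities $K_n$, $K_n^\cup$, $K_n^\cap$ and $\Delta_n$ refer to the data $(T_i,S_i)$, $0\le i\le n$. For $b\in\mathbb R$, put $Y_i^b=S_i-bT_i$. The *adjusted range* is
$$
R_n=\max_{0\le i\le n}Y_i^b-\min_{0\le i\le n}Y_i^b,\qquad\text{where } b=S_n/T_n .
$$
By Lemma 2.1, the longest convex block starting at $0$ has
$$
\sigma=\min\{n:\Delta_n>w\}
$$
points. The next proposition gives the law of $\sigma$. The argument is the classical one [1, 21], and we include it because we need random abscissae and possible ties.

**Proposition 3.1.** *For $0\le z<1$,*
$$
\sum_{n\ge0}z^n\,\mathbb P(\sigma>n)=\exp\left(\sum_{n\ge1}\frac{z^n}n\,\mathbb P(R_n\le w)\right). \tag{2}
$$

**Proof.** First add to $S$ an independent Gaussian walk with step variance $\delta>0$. Then $S_m/T_m$ has no atoms, and almost surely no two distinct chords have the same slope.

For each $b$, the sequence $Y^b_0,\dots,Y^b_n$ is minimal at a vertex of the convex minorant, and this vertex moves to the right as $b$ increases. We split the walk at all these vertices. Call a piece of the walk an *arch* if its interior points lie strictly above its chord. The pieces obtained are arches with increasing chord slopes, and this is the only decomposition with that property. Moreover, $\Delta_n$ is the largest adjusted range of these arches.

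Among the $m$ cyclic shifts of $m$ increments, exactly one is an arch: the shift that starts at the minimum of $Y^b$, where $b=S_m/T_m$. Neither $b$ nor $R_m$ is changed by a cyclic shift. Thus
$$
\mathbb P(\text{the first $m$ steps form an arch},\ R_m\le w,\ S_m/T_m\in db)=\nu_m(db),
$$
where $\nu_m(db)=m^{-1}\mathbb P(R_m\le w,\ S_m/T_m\in db)$.

The measure $\nu=\sum_mz^m\nu_m$ is finite and has no atoms. Summing over the number and the lengths of the arches, and using the independence of the increments, we get
$$
\sum_{n\ge0}z^n\,\mathbb P(\Delta_n\le w)=\sum_{k\ge0}\int_{b_1<\dots<b_k}\nu(db_1)\cdots\nu(db_k)=e^{\nu(\mathbb R)} .
$$
This is (2) for the perturbed walk.

The coefficient of $z^n$ in (2) involves only the distribution functions of $\Delta_n,R_1,\dots,R_n$. As $\delta\to0$, these converge at all but countably many $w$. Right-continuity extends the identity to every $w\ge0$. $\square$

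We can now state the main result for random walks.

**Theorem 3.1.** *For every $\varepsilon\ge0$ and $0\le z<1$,*
$$
\sum_{n\ge0}z^n\,\mathbb EK_n=\frac2{1-z}\left[\exp\left(\sum_{n\ge1}\frac{z^n}n\,\mathbb P(R_n>2\varepsilon)\right)-1\right].
$$
*Moreover, almost surely,*
$$
\lim_{n\to\infty}\frac{K_n}n=\kappa(\varepsilon):=2\exp\left(-\sum_{n\ge1}\frac1n\,\mathbb P(R_n\le2\varepsilon)\right).
$$

**Proof.** A sub-block of a convex block is convex. Hence it is optimal to take, from left to right, the longest possible convex blocks. Each new block starts at a stopping time. So $K^\cup_n$ is the number of renewals in $[1,n]$ of a renewal process with increments distributed as $\sigma$.

Let $r_n$ be the probability of a renewal at $n$, with $r_0=1$. By (2),
$$
\sum_{n\ge0}r_nz^n=\frac1{(1-z)\sum_nz^n\mathbb P(\sigma>n)}=\exp\left(\sum_{n\ge1}\frac{z^n}n\,\mathbb P(R_n>w)\right).
$$
We have $\mathbb EK^\cup_n=r_1+\dots+r_n$. Also $K_n^\cup/n\to1/\mathbb E\sigma$ almost surely, and letting $z\uparrow1$ in (2) gives $1/\mathbb E\sigma=\kappa(\varepsilon)/2$.

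Replacing $S$ by $-S$ exchanges convex and concave blocks and leaves $R_n$ unchanged. The same formulas therefore hold for $K_n^\cap$. Both claims now follow from Theorem 2.1. $\square$

The two renewal processes are dependent, but the proof needs only their marginal laws.

## 4. The Brownian constant.

The aim of this section is to identify the constant $c=\pi e^{-1-\gamma}$. We first obtain it for walks with finite variance, and then pass to continuous time.

### 4.1. Walks with finite variance.

We impose the following condition.

**V** $\mathbb ET_1<\infty$, and for some $b$ the variable $S_1-bT_1$ has mean zero and variance $v\in(0,\infty)$.

**Theorem 4.1.** *Under **V**, we have $\kappa(\varepsilon)\sim c^2v/\varepsilon^2$ as $\varepsilon\to\infty$.*

**Proof.** Subtracting $bT_n$ from $S_n$ does not change $R_n$, so after rescaling we may take $b=0$ and $v=1$. By Donsker's theorem and the law of large numbers for $T$, the variable $R_n/\sqrt n$ converges in law to the range $R$ of a standard Brownian bridge.

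Put $N=\lceil w^2\rceil$. By (2),
$$
\log\mathbb E\sigma=\sum_{n\le N}\frac1n-\sum_{n\le N}\frac{\mathbb P(R_n>w)}n+\sum_{n>N}\frac{\mathbb P(R_n\le w)}n. \tag{3}
$$
Since $R_n\le4\max_{i\le n}|S_i|$, Kolmogorov's inequality gives $\mathbb P(R_n>w)\le16n/w^2$.

If $R_n\le w$, then every stretch of $N$ steps among the first $n$ has adjusted range at most $2w$. Hence
$$
\mathbb P(R_n\le w)\le\mathbb P(R_N\le2w)^{\lfloor n/N\rfloor},
$$
and $\mathbb P(R_N\le2w)\to\mathbb P(R\le2)<1$.

These two bounds justify dominated convergence in (3), with $n=\lceil Nx\rceil$. We obtain
$$
\log\frac{\mathbb E\sigma}{w^2}\to\gamma-\int_0^1\mathbb P(R^{-2}<x)\frac{dx}x+\int_1^\infty\mathbb P(R^{-2}\ge x)\frac{dx}x=\gamma-2\,\mathbb E\log R .
$$
By Lemma A.1,
$$
\frac{\mathbb E\sigma}{w^2}\to\frac{e^{2+2\gamma}}{2\pi^2}=\frac1{2c^2}. \tag{4}
$$
The claim follows from $\kappa=2/\mathbb E\sigma$ and $w=2\varepsilon$. $\square$

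### 4.2. Brownian motion and Itô processes.

Let $e_k(f)$ be the uniform distance on $[0,1]$ from $f$ to the splines with at most $k$ knots. Let $B$ be a standard Brownian motion.

**Theorem 4.2.** *Almost surely,*
$$
\lim_{\varepsilon\downarrow0}\varepsilon^2K(B,\varepsilon)=c^2,\qquad \lim_{k\to\infty}\sqrt k\,e_k(B)=c=\pi e^{-1-\gamma}.
$$
*The second limit also holds in $L^p$ for every $p<\infty$.*

**Proof.** Let $\sigma^B$ be the infimum of the times $t$ such that some point of the graph of $B$ on $[0,t]$ lies more than $1$ above a chord that spans it. Let $\sigma_\eta$ be the same time when only points of the grid $\eta\mathbb Z$ are used.

Along $\eta=2^{-j}$, the times $\sigma_\eta$ decrease to $\sigma^B$, by continuity of $B$. The time $\sigma_1$ has a geometric tail, because each pair of unit steps has a fixed positive probability of producing such a point. Thus $\sigma^B$ has finite variance. Applying (4) to a standard Gaussian walk with $w=\eta^{-1/2}$ gives
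$$
\mathbb E\sigma^B=\frac1{2c^2}.
$$

By Lemma 2.1, the strong Markov property and scaling, the successive longest intervals on which $B$ is within $\varepsilon$ of a convex function have independent lengths, distributed as $4\varepsilon^2\sigma^B$. We have $K^\cup(B,\varepsilon)\ge k$ exactly when the first $k$ lengths sum to less than $1$. Chebyshev's inequality therefore gives, for each $\delta>0$,
$$
\mathbb P\left(|\varepsilon^2K^\cup(B,\varepsilon)-c^2/2|>\delta\right)=O(\varepsilon^2).
$$
By the Borel–Cantelli lemma along $\varepsilon=1/j$, and monotonicity in $\varepsilon$, we get $\varepsilon^2K^\cup(B,\varepsilon)\to c^2/2$ almost surely. The same holds for $K^\cap$, and Corollary 2.1 gives the first limit.

The second limit follows because $e_k<\varepsilon$ implies $K(B,\varepsilon)\le k$, which implies $e_k\le\varepsilon$.

Finally, by inserting ramps, $e_{2k}(B)$ is at most the distance from $B$ to the piecewise linear functions with $k+1$ pieces and arbitrary jumps. By [7, Thm. 2], this distance is $O(k^{-1/2})$ in every $L^p$. This gives the required uniform integrability. $\square$

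**Corollary 4.1.** *Let $X_t=A_t+\int_0^t\varphi_s\,dB_s$, where $A$ is continuous and of finite variation, and $\varphi$ is progressively measurable with $\|\varphi\|^2:=\int_0^1\varphi_s^2\,ds<\infty$ almost surely. Then $\sqrt k\,e_k(X)\to c\,\|\varphi\|$ almost surely.*

**Proof.** It suffices to show that $\varepsilon^2K(X,\varepsilon)\to c^2\|\varphi\|^2$. Choose adapted step processes $\varphi^m$, with deterministic breakpoints, such that $\|\varphi-\varphi^m\|\to0$ almost surely. Put $X^m=\int\varphi^m\,dB$. Applying Theorem 4.2 on each step and joining the splines by ramps gives
$$
\varepsilon^2K(X^m,\varepsilon)\to c^2\|\varphi^m\|^2 .
$$

Write $X-X^m=A+M$, where $M=\int(\varphi-\varphi^m)\,dB$. Interpolating a continuous function at the successive times when it has moved by $\varepsilon/4$ gives error at most $\varepsilon/2$. For $A$, this needs $O(1/\varepsilon)$ knots. The process $M$ is a time-changed Brownian motion, so the renewal argument above shows that it needs $(16\langle M\rangle_1+o(1))/\varepsilon^2$ knots. Hence
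$$
\limsup_{\varepsilon\downarrow0}\varepsilon^2K(X-X^m,\varepsilon)\le16\|\varphi-\varphi^m\|^2 .
$$
Now use
$$
K(f+g,(1+\delta)\varepsilon)\le K(f,\varepsilon)+K(g,\delta\varepsilon)
$$
to compare $X$ and $X^m$ in both directions. Let $\varepsilon\downarrow0$, then $m\to\infty$, and then $\delta\downarrow0$. $\square$

## 5. Splines with jumps.

We return to a general walk satisfying **W**, and now allow the approximant to jump. Let $\tau$ be the number of points in the longest block starting at $0$ that is fitted by a line. Let $\tau_b$ be the same number for lines of slope $b$, so that $\tau=\sup_b\tau_b$. If $J_n$ is the least number of cuts that partition $\{0,\dots,n\}$ into blocks fitted by lines, the renewal argument of Section 3 gives $J_n/n\to1/\mathbb E\tau$ almost surely.

Our aim is to express the laws of $\tau$ and $\sigma$ through one function, which allows us to compare them.

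### 5.1. Rises and falls.

A pair $i<j$ is a *$b$-rise* if $Y^b_j-Y^b_i>w$, and a *$b$-fall* if $Y^b_i-Y^b_j>w$. For $a\le b$, every $a$-fall is a $b$-fall, and every $b$-rise is an $a$-rise.

Let $U(b)$ and $D(b)$ be the first indices at which a $b$-rise and a $b$-fall are completed. These are the first-passage times over $w$ of $Y^b$ and $-Y^b$, each reflected at its minimum. We have $\tau_b=U(b)\wedge D(b)$.

For $n\ge1$, put
$$
\beta_n^-=\max_{i<j\le n}\frac{S_j-S_i-w}{T_j-T_i},\qquad \beta_n^+=\min_{i<j\le n}\frac{S_j-S_i+w}{T_j-T_i}.
$$
Then
$$
U(b)>n\iff b\ge\beta_n^-,\qquad D(b)>n\iff b\le\beta_n^+,\qquad \tau>n\iff\beta_n^-\le\beta_n^+ . \tag{5}
$$

The next lemma says that a fall restarts the search for rises, and conversely.

**Lemma 5.1.** *Let $a\le b$ and $k,k'<n$. Suppose that $[k,n-1]$ contains no $a$-fall and that $[k',n-1]$ contains no $b$-rise.*

*(i) If $[k,n]$ contains an $a$-fall, then $Y_n^b<Y_l^b$ for $k'\le l<n$.*

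*(ii) If $[k',n]$ contains a $b$-rise, then $Y_n^a>Y_l^a$ for $k\le l<n$.*

**Proof.** In (i), the fall has the form $(i,n)$ with $i\ge k$. For $i\le l<n$, we have $Y_l^a\ge Y_i^a-w>Y_n^a$, and hence $Y^b_l>Y^b_n$. For $k'\le l<i$, we have $Y_l^b\ge Y_i^b-w>Y_n^b$, since $(i,n)$ is also a $b$-fall. Part (ii) is symmetric. $\square$

Fix $0<z<1$. For a random time $\theta$, write
$$
\langle\theta\rangle=\sum_{n\ge0}z^n\,\mathbb P(\theta>n)=\frac{1-\mathbb Ez^\theta}{1-z},
$$
and define
$$
F(b)=\frac1{\langle D(b)\rangle}-(1-z),\qquad G(b)=\frac1{\langle U(b)\rangle}-(1-z).
$$
By (5), $F$ is left-continuous and nondecreasing, with limits $0$ at $-\infty$ and $z$ at $+\infty$. Similarly, $G$ is right-continuous and nonincreasing, with limits $z$ and $0$.

The following is the two-sided CUSUM identity [15, 22], in our setting.

**Lemma 5.2.** *For $a\le b$,*
$$
\langle D(a)\wedge U(b)\rangle=\frac1{1-z+F(a)+G(b)} .
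$$

**Proof.** Write $D=D(a)$, $U=U(b)$ and $\theta=D\wedge U$. By Lemma 5.1 with $k=k'=0$, the two times cannot coincide when finite. When one of them occurs first, the other starts afresh. Hence
$$
\langle U\rangle=\langle\theta\rangle+\mathbb E[z^\theta;D<U]\,\langle U\rangle,\qquad
\langle D\rangle=\langle\theta\rangle+\mathbb E[z^\theta;U<D]\,\langle D\rangle .
$$
Divide by $\langle U\rangle$ and $\langle D\rangle$ respectively, add, and use $\mathbb Ez^\theta=1-(1-z)\langle\theta\rangle$. $\square$

### 5.2. The laws of $\tau$ and $\sigma$.

For $0<x<z$, put
$$
b(x)=\sup\{b:F(b)\le x\},\qquad h(x)=1-z+x+G(b(x)).
$$
By left-continuity, $F(b(x))\le x$. The function $h$ depends only on the marginal laws of the times $U(b)$ and $D(b)$.

**Theorem 5.1.** *For every $\varepsilon\ge0$ and $0<z<1$,*
$$
\langle\tau\rangle=1+\int_0^z\frac{dx}{h(x)^2},\qquad \langle\sigma\rangle=\exp\int_0^z\frac{dx}{h(x)} .
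$$

**Proof.** Let $b_1<\dots<b_r$ be the multiples of $2^{-N}$ in $[-N,N]$. Write $U_k,D_k,F_k,G_k$ for the values at $b_k$. For $x\in[F_k,F_{k+1})$, put
$$
h_N(x)=1-z+x+G_{k+1}.
$$
For such $x$ we have $b_k\le b(x)<b_{k+1}$. Since $G$ is right-continuous, $h_N\to h$ on $(0,z)$. Also $h_N\ge1-z$, so the integrals below converge by bounded convergence.

We start with $\tau$. Consider
$$
\sum_{k<r}\left(\mathbf 1\{D_k\wedge U_{k+1}>n\}-\mathbf 1\{D_{k+1}\wedge U_{k+1}>n\}\right).
$$
This vanishes for $n=0$. For $n\ge1$, it is by (5) the indicator that $b_k\le\beta_n^+<b_{k+1}$ and $\beta_n^-\le b_{k+1}$ for some $k<r$. As $N\to\infty$, it tends to $\mathbf 1\{\tau>n\}$. Multiply by $z^n$, sum over $n$, and take expectations. By Lemma 5.2,
$$
\langle\tau\rangle-1=\lim_{N\to\infty}\sum_{k<r}\left[\frac1{1-z+F_k+G_{k+1}}-\frac1{1-z+F_{k+1}+G_{k+1}}\right]
=\lim_{N\to\infty}\int_{F_1}^{F_r}\frac{dx}{h_N(x)^2}.
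$$
This proves the first formula.

For $\sigma$, let $V(b)$ be the first index at which a $b$-fall that starts at or after $U(b)$ is completed. Then $V(b)\le n$ if and only if there are $i<j<l\le n$ with $Y^b_j>w+\max(Y_i^b,Y_l^b)$. The set of such $b$ is open, and it is nonempty exactly when $\Delta_n>w$. With $V_k=V(b_k)$, define
$$
\theta_k=\min(V_1,\dots,V_{k-1},U_k),\qquad E_k=\{\theta_k=U_k<\infty\},
$$
and put $m_k=\langle\theta_k\rangle$ and $\rho_k=\mathbb E[z^{\theta_k};E_k]$. As $N\to\infty$, we have $\theta_1\to1$ and $\theta_r\to\sigma$.

Suppose that $\theta_k=V_j<\infty$ for some $j<k$. By Lemma 5.1(i), $Y^{b_k}$ is then at a strict new minimum. So $U_k>\theta_k$, and $U_k$ starts afresh. It follows that $\langle U_k\rangle=m_k+(\mathbb Ez^{\theta_k}-\rho_k)\langle U_k\rangle$, that is,
$$
\rho_k=G_km_k. \tag{6}
$$

On $E_k$, we have $U_j\le U_k<V_j$ for all $j\le k$. By Lemma 5.1(ii), $Y^{b_j}$ attains its maximum over $[U_j,U_k]$ at $U_k$. Therefore $V_j-U_k$ is the first $b_j$-fall time of the walk shifted by $U_k$. In particular, $V_k\le V_j$, so that $\theta_{k+1}=V_k\wedge U_{k+1}$ on $E_k$. Outside $E_k$ we have $\theta_{k+1}=\theta_k$, and $E_{k+1}\subset E_k$.

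Now evaluate $\mathbb E\big[\sum_{\theta_k\le n<V_k}z^n;E_k\big]$ in two ways: by restarting at $\theta_k$, and by splitting the sum at $\theta_{k+1}$. On $E_{k+1}$, the preceding paragraph with $k+1$ in place of $k$ shows that $V_k$ starts afresh at $\theta_{k+1}$. Thus
$$
\rho_k\langle D_k\rangle=m_{k+1}-m_k+\rho_{k+1}\langle D_k\rangle .
$$
Together with (6), this gives
$$
\frac{m_{k+1}}{m_k}=\frac{1-z+F_k+G_k}{1-z+F_k+G_{k+1}} .
$$
Write $H_k=1-z+F_k+G_k$. Multiplying the ratios yields
$$
\frac{m_rH_r}{m_1H_1}=\prod_{k<r}\frac{1-z+F_{k+1}+G_{k+1}}{1-z+F_k+G_{k+1}}=\exp\int_{F_1}^{F_r}\frac{dx}{h_N(x)} .
$$
As $N\to\infty$, the numbers $m_1,H_1,H_r$ tend to $1$, and $m_r$ tends to $\langle\sigma\rangle$. $\square$

The two integrals in Theorem 5.1 lead to bounds that do not depend on the step distribution or on the tolerance.

**Corollary 5.1.** *For every $\varepsilon\ge0$, the following hold.*

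*(i) We have $\sup_b\mathbb E\tau_b\le\mathbb E\tau\le2\sup_b\mathbb E\tau_b$.*

*(ii) If $\mathbb E\tau<\infty$, then almost surely*
$$
\frac4e\le\lim_{n\to\infty}\frac{K_n}{J_n}\le2 .
$$

**Proof.** Substitute $y=1-z+x$, so that $y\in(1-z,1)$ and $h\ge y$.

For (i), the first inequality is immediate. Put $M=\sup_b\langle\tau_b\rangle\ge1$. Since $F(b(x))\le x$, Lemma 5.2 gives $h\ge1/M$. Hence
$$
\langle\tau\rangle\le1+\int_0^1\frac{dy}{\max(y,1/M)^2}=2M\le2\sup_b\mathbb E\tau_b .
$$
Now let $z\uparrow1$.

For (ii), the limit equals $2\mathbb E\tau/\mathbb E\sigma$. It is at most $2$ because $\sigma\ge\tau$. For the lower bound, take $\lambda\ge1$ and put $\psi=\max(y,1/\lambda)$. Then
$$
\frac2h\le\frac1\psi+\frac\psi{h^2}\le\frac1\psi+\frac{(y-1/\lambda)^+}{y^2}+\frac1{\lambda h^2}.
$$
The first two terms on the right have total integral $2\log\lambda+1/\lambda$ over $(0,1)$. By Theorem 5.1,
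$$
2\log\langle\sigma\rangle\le2\log\lambda+\langle\tau\rangle/\lambda .
$$
Let $z\uparrow1$ and choose $\lambda=\mathbb E\tau/2$, which is at least $1$ because a line fits any two points. This gives $\mathbb E\sigma\le(e/2)\,\mathbb E\tau$. $\square$

Part (i) says that one slope, fixed in advance for the whole data set, asymptotically needs at most twice as many segments as the optimal algorithm.

## 6. Special cases.

### 6.1. Interpolation.

Let $\varepsilon=0$, and suppose that $S_1/T_1$ has no atoms. Then $R_1=0$, and $R_n>0$ almost surely for $n\ge2$. Theorem 3.1 gives
$$
\mathbb EK_n-\mathbb EK_{n-1}=2\sum_{j=0}^n\frac{(-1)^j}{j!},\qquad \frac{K_n}n\to\frac2e .
$$
Here $\tau=2$ almost surely, and $\tau_b=1$ almost surely for each $b$. So the constant $2$ in Corollary 5.1(i) and the constant $4/e$ in Corollary 5.1(ii) are attained.

Suppose instead that $S_1/T_1$ takes two values, with probabilities $p$ and $q=1-p$. Then $\mathbb P(R_n=0)=p^n+q^n$, so $\mathbb E\sigma=1/(pq)$. Also $\mathbb E\tau=1+p/q+q/p$. Hence $K_n/J_n\to2(1-pq)$, and the upper bound in Corollary 5.1(ii) cannot be improved either.

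### 6.2. Sorted keys.

Take $n+1$ independent uniform keys, and approximate the rank of each key within $\varepsilon$ by a spline. Up to a common factor, the gaps between the sorted keys are independent exponential variables. Since $K_n$ is invariant under affine changes of the horizontal axis, the formula for $\mathbb EK_n$ in Theorem 3.1 applies exactly.

In this case, $R_m+1$ has the law of $mQ_m$, where
$$
Q_m=\max_i\left(\frac im-x_i\right)+\max_i\left(x_i-\frac{i-1}m\right)
$$
is Kuiper's statistic [13] for the uniform order statistics $x_1<\dots<x_m$. The limiting number of knots per key is therefore
$$
\kappa(\varepsilon)=2\exp\left(-\sum_{m\ge1}\frac1m\,\mathbb P(mQ_m\le2\varepsilon+1)\right).
$$

For general independent, identically distributed gaps with mean $\mu$ and variance $s^2\in(0,\infty)$, Theorem 4.1 gives
$$
\kappa(\varepsilon)\sim\frac{\pi^2}{e^{2+2\gamma}}\,\frac{s^2}{\mu^2\varepsilon^2},\qquad\varepsilon\to\infty .
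$$

## A. Appendix: the logarithmic moment of the bridge range

Let $R$ be the range of a standard Brownian bridge. Its Mellin transform is finite for all real $s$ and equals
$$
\mathbb ER^s=2^{-s/2}s(s-1)\Gamma(s/2)\zeta(s),
$$
with the removable singularities filled in; see Biane, Pitman and Yor [4].

**Lemma A.1.** *We have $\mathbb E\log R=\log(\pi\sqrt2)-1-\gamma/2$.*

**Proof.** Rewrite the transform as $2^{-s/2}(1-s)\Gamma(1+s/2)\,\zeta(s)/\zeta(0)$. Take the logarithmic derivative at $s=0$, and use $\Gamma'(1)=-\gamma$ and $\zeta'(0)/\zeta(0)=\log2\pi$. $\square$
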